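\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Db}{{\rm D}^b}
\newcommand{\GL}{\mathsf{GL}}
\renewcommand{\Im}{\mathrm{Im\,}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\op}{{\rm op}}
\newcommand{\HH}{{\rm H}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\TrPic}{TrPic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\stilt}{silt}
\DeclareMathOperator{\Id}{Id}

\title[Quasi-hereditary algebras with two simple modules]{An elementary approach to derived equivalences of quasi-hereditary algebras with two simple modules}
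\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs, over an arbitrary field, of Volkov's theorems on the derived Picard groups, two-term silting complexes and derived equivalence classes of the two-vertex quasi-hereditary algebras $\Lambda^{p,q}$. The main step is to minimize, along an orbit of Ringel duality, the range of degrees in which one projective module occurs in a complex.
\end{abstract}

\maketitle

\section{Introduction}

Two basic questions about the derived category of an algebra are what symmetries it has and which other algebras share it. By \cite{Ric,Ric2}, both lead to tilting complexes. The symmetries given by complexes of bimodules form the {\it derived Picard group} \cite{RZ,Ye}, which is known, for instance, for hereditary algebras \cite{MY}.

For quasi-hereditary algebras with two simple modules both questions have been answered. Over an algebraically closed field, the basic algebras of this kind form a two-parameter family $\Lambda^{p,q}$ (see \cite{MH}). The first main theorem of Volkov's paper \cite{Vol} computes their derived Picard groups. The second lists their two-term silting complexes and the algebras derived equivalent to them.

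The proofs in \cite{Vol} start from a theorem of Dubnov \cite[Theorem 3.3]{Dub}: up to shift, a power of the Serre functor takes any tilting complex to a module of projective or injective dimension at most one. The Serre functor is identified with the square of the Ringel duality $\omega$, the exceptional two-term complexes are classified, and the commutation of $\omega$ with automorphisms is computed on morphisms. The two-term silting complexes are produced by mutation \cite{AIR}, and the list is shown to be complete by the theory of $g$-vector cones \cite{DIJ}.

We prove both theorems (Theorems \ref{main1} and \ref{main2} below) without these steps. The point is the choice of an invariant. We measure the range of degrees in which the projective module $P_2$ occurs in a pretilting complex, and take a member of its $\omega$-orbit for which this range is shortest. One explicit chain map then shows both that this member has at most two terms and that it is a shift of $P_1$ if it is exceptional (Lemma \ref{key}). This gives the derived Picard group with no analysis of two-term complexes. For the second theorem we observe that two-term silting complexes are governed by Kronecker modules, and read off all their endomorphism algebras from one formula.

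The idea of shortening tilting complexes by an equivalence is Dubnov's. We rely on \cite{Vol} for the content of \cite{Dub} and have not compared Lemma \ref{key} with the proof given there. Descent on a numerical invariant is a familiar method, see \cite{BGP,IU}. The Ringel dual of $\Lambda^{p,q}$ is identified in \cite{LY}. From \cite{Vol} we take the model $\Xi$ of the indecomposable tilting module and the short arguments for Lemmas \ref{ends}, \ref{summand} and \ref{out}, which are included in full. The description of rigid Kronecker modules is classical \cite{BGP,Rin}, and their link with the graded algebra $R$ of Section \ref{2term} appears in \cite{Min,Pio}. We prove what we need of both.

\section{Generalities on silting and tilting complexes}

Throughout, $\kk$ is any field, functors are $\kk$-linear, $\otimes$ means $\otimes_\kk$, and $V^*$ is the dual of a vector space $V$. Modules are finite dimensional, and are right modules unless stated otherwise.

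Let $\Lambda$ be a finite dimensional algebra of finite global dimension with radical $J$. We always represent an object of the bounded derived category $\Db_\Lambda$ by a {\it radical complex}, that is, a bounded complex $X=(X^i,d)$ of projective modules with $\Im d\subset XJ$. We write $\Hom^*(X,Y)$ for the graded space $\bigoplus_i\Hom(X,Y[i])$.

A complex $X$ is {\it presilting} if $\Hom^*(X,X)$ vanishes in positive degrees, and {\it pretilting} if it vanishes in all nonzero degrees. It is {\it silting}, respectively {\it tilting}, if it also generates $\Db_\Lambda$ as a thick subcategory. It is {\it exceptional} if it is pretilting and $\End(X)=\kk$, and {\it two-term} if $X^i=0$ for $i\neq-1,0$. An object is {\it basic} if its indecomposable summands are pairwise nonisomorphic.

An equivalence is {\it standard} if it is the derived tensor product with a complex of bimodules. Compositions and inverses of standard equivalences are standard \cite{Ric2}, and the isomorphism classes of standard autoequivalences of $\Db_\Lambda$ form the group $\TrPic(\Lambda)$. For an automorphism $g$ of $\Lambda$, a subscript $g$ on a bimodule means that its right action is twisted by $g$. We put $F_g=-\otimes_\Lambda\Lambda_{g^{-1}}$. We use the following general facts.
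\begin{enumerate}
\item[(F1)] The basic algebras derived equivalent to $\Lambda$ are the endomorphism algebras of the basic tilting complexes \cite{Ric}.
\item[(F2)] If a module $T$ is a tilting object of $\Db_\Lambda$ and $\Gamma=\End(T)$, then $-\otimes^{\rm L}_\Gamma T:\Db_\Gamma\to\Db_\Lambda$ is an equivalence \cite{Hap,Ric2}.
\item[(F3)] The map $g\mapsto F_g$ identifies the outer automorphism group $\Out(\Lambda)$ with the subgroup of those $F\in\TrPic(\Lambda)$ for which $F(\Lambda)\cong\Lambda$ \cite{RZ}.
\item[(F4)] The indecomposable summands of a basic silting complex give a basis of the Grothendieck group \cite[Theorem 2.27]{AI}.
\end{enumerate}

\begin{lemma}\label{ends}
Let $X^l$ and $X^r$ be the lowest and the highest nonzero terms of a presilting complex. If $l<r$, then they have no common nonzero direct summand.
\end{lemma}
\begin{proof}
A common summand $P$ gives a chain map $X\to X[r-l]$ with the single component $X^l\twoheadrightarrow P\hookrightarrow X^r$. Its image is not in the radical, so it is not null homotopic.
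\end{proof}

\section{The algebras $\Lambda^{p,q}$ and Ringel duality}

Let $\bA$ and $\bB$ be vector spaces with bases $\alpha_1,\dots,\alpha_p$ and $\beta_1,\dots,\beta_q$, where $p,q\ge0$. We study the algebra
$$
\Lambda=\Lambda^{p,q}=\kk e_1\oplus\kk e_2\oplus\bA\oplus\bB\oplus(\bA\otimes\bB),
$$
in which $e_1,e_2$ are orthogonal idempotents, $\bA=e_2\Lambda e_1$, $\bB=e_1\Lambda e_2$, $ab=a\otimes b$ and $ba=0$ for $a\in\bA$, $b\in\bB$. Exchanging the roles of $\bA$ and $\bB$ gives the algebra $\Gamma=\Lambda^{q,p}\cong\Lambda^\op$. Over either algebra, $P_i$, $I_i$ and $S_i$ are the indecomposable projective, the indecomposable injective and the simple module attached to $e_i$.

We have $P_2J\cong\bA\otimes P_1$ and $P_1J\cong\bB\otimes S_2$. Hence $S_2\cong(\bA\otimes P_1\to P_2)$ in $\Db_\Lambda$, and the global dimension is at most two. The multiplication table also shows the following.
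\begin{enumerate}
\item[(a)] Every radical map $P_1\to P_1$ is zero.
\item[(b)] Every radical map from $P_2$ to a projective module kills $P_2e_1=\bA$.
\item[(c)] For projective $P$, the multiplication $Pe_1\otimes\bB\to P$ is injective, and $J$ annihilates its image.
\end{enumerate}
The duality $X\mapsto X^\vee=\Hom_\Lambda(X,\Lambda)$ between $\Db_\Lambda$ and $\Db_\Gamma$ sends $P_i$ to $P_i$ and reverses degrees.

Let $\Xi=\bA^*\oplus\kk\xi\oplus\bB$ be the $\Lambda$-module with $\Xi e_1=\kk\xi$, $\Xi e_2=\bA^*\oplus\bB$ and
$$
f\cdot a=f(a)\xi,\qquad \xi\cdot b=b,\qquad b\cdot a=0\qquad(f\in\bA^*,\ a\in\bA,\ b\in\bB).
$$
Its submodules $\kk\xi\oplus\bB$ and $\bB$ give exact sequences
\begin{equation}\label{xi}
0\to P_1\to\Xi\to\bA^*\otimes S_2\to0,\qquad 0\to\bB\otimes S_2\to\Xi\to I_1\to0.
\end{equation}
Put $T=S_2\oplus\Xi$. The group $\GL(\bA)\times\GL(\bB)$ acts by automorphisms on $\Lambda$ and on $\Gamma$. It also acts linearly on $T$, fixing $\xi$ and the elements of $S_2$.

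\begin{lemma}\label{ringel}
The module $T$ is tilting and $\End(T)\cong\Gamma$. The equivalence $\omega=-\otimes^{\rm L}_\Gamma T$ satisfies
$$
\omega(P_1)\cong S_2,\qquad\omega(S_2)\cong I_1,\qquad\omega F_g\cong F_g\,\omega\quad\mbox{for }g\in\GL(\bA)\times\GL(\bB).
$$
\end{lemma}
\begin{proof}
By the first sequence in \eqref{xi}, $T$ has projective dimension at most one and generates $S_2$ and $P_1$, hence also $P_2$. We have $\Ext^1(P_1\oplus S_2,S_2\oplus I_1)=0$, so the two sequences give $\Ext^1(T,T)=0$. Thus $T$ is tilting.

The definition of $\Xi$ gives $\Hom(S_2,\Xi)=\bB$ and $\Hom(\Xi,S_2)=\bA^{**}=\bA$, and all compositions $S_2\to\Xi\to S_2$ vanish. An endomorphism of $\Xi$ is a scalar plus a map killing $\xi$. The maps killing $\xi$ form the space $\Hom(\bA^*\otimes S_2,\Xi)=\bB\otimes\bA$. Hence $\End(T)=\Gamma$, with $e_1T=S_2$ and $e_2T=\Xi$. In particular $\omega(P_1)=S_2$, and $\omega$ takes the $\Gamma$-module $S_2\cong(\bB\otimes P_1\to P_2)$ to $(\bB\otimes S_2\to\Xi)\cong I_1$.

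No bases were used to define the two actions on $T$, so $g(yzx)=g(y)g(z)g(x)$ for $y\in\Gamma$, $z\in T$, $x\in\Lambda$. Therefore $y\otimes z\mapsto yg(z)$ is a bimodule isomorphism $\Gamma_g\otimes_\Gamma T\to T_g=T\otimes_\Lambda\Lambda_g$. Applied to $g^{-1}$, this gives the last formula.
\end{proof}

The functor $\omega:\Db_\Gamma\to\Db_\Lambda$ is the {\it Ringel duality}. Exchanging $\bA$ and $\bB$ gives an equivalence $\Db_\Lambda\to\Db_\Gamma$, also denoted by $\omega$. In a power $\omega^n$, $n\in\ZZ$, these two functors or their inverses alternate.

\section{The derived Picard group}

In this section $p,q>0$. For a finite dimensional graded space $V$, let $|V|$ be the number of integers in the smallest interval containing all degrees in which $V$ is nonzero, with $|0|=0$. Our invariant is
$$
\ell(X)=|\Hom^*(X,S_2)|.
$$
Since $X$ is radical, $\ell(X)$ is the size of the smallest interval containing all $i$ such that $P_2$ is a summand of $X^i$. By Lemma \ref{ringel}, and because $\Hom^*(X,I_1)$ is dual to $\Hom^*(P_1,X)=\HH^*(Xe_1)$, we have
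\begin{equation}\label{ell}
\ell(\omega X)=|\Hom^*(X,P_1)|,\qquad \ell(\omega^{-1}X)=|\Hom^*(P_1,X)|.
\end{equation}
Passing to $X^\vee$ preserves $\ell(X)$ and interchanges these two numbers.

\begin{lemma}\label{summand}
A pretilting complex $X$ having $P_1$ as a direct summand is concentrated in degree zero.
\end{lemma}
\begin{proof}
Let $X^l$ be the lowest nonzero term. If $P_1$ is a summand of $X^l$, the projection is a nonzero morphism $X\to P_1[-l]$. If $P_2$ is a summand of $X^l$, then $\Hom(P_1,X[l])=\HH^l(Xe_1)\neq0$ by (b). In both cases $l=0$. The same argument for $X^\vee$ shows that the highest nonzero term has degree zero.
\end{proof}

Call $X$ {\it reduced} if $\ell(X)\le\ell(\omega X)$ and $\ell(X)\le\ell(\omega^{-1}X)$. For any $X$, some $\omega^nX$ is reduced: choose $n$ with $\ell(\omega^nX)$ minimal.

\begin{lemma}\label{key}
A reduced pretilting complex $X$ is a shift of a two-term complex. If it is exceptional, then it is a shift of $P_1$.
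\end{lemma}
\begin{proof}
If a shift of $P_1$ is a direct summand of $X$, the first claim follows from Lemma \ref{summand} and the second is clear. Suppose that $X\neq0$ has no such summand. It suffices to show that $X$ is a shift of a two-term complex and has a nonzero endomorphism of square zero.

By (a), $P_2$ occurs in $X$. Let $s\le t$ be the lowest and the highest degrees in which it occurs. Again by (a), a nonzero term of degree outside $[s-1,t+1]$ would split off, so there is none. By Lemma \ref{ends}, one of $X^{s-1}$ and $X^{t+1}$ is zero. Our assumptions and our goal are invariant under $X\mapsto X^\vee$, so we may assume that $X^{t+1}=0$.

We have $X^{s-1}=U\otimes P_1$ with $U=X^{s-1}e_1$. The differential is injective on $U$, since a nonzero vector in its kernel would generate a summand $P_1[1-s]$ of $X$. Thus $\HH^*(Xe_1)$ lives in degrees $[s,t]$. On the other hand, $X$ is reduced, so \eqref{ell} gives $|\HH^*(Xe_1)|\ge t-s+1$. Hence $\HH^s(Xe_1)\neq0$.

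Choose a cocycle $x\in X^se_1$ not in $d(U)$. By (c), the cocycle $x\beta_1$ spans a copy of $S_2$ and does not lie in $d(U)\bB=d(X^{s-1})e_2$. So it is not a coboundary. Since $X^t$ is the highest term and $X$ is radical, any surjection $X^t\to S_2$ yields a chain map $f:X\to X[s-t]$ with the single component
$$
X^t\twoheadrightarrow S_2\cong\kk x\beta_1\hookrightarrow X^s.
$$
This map is nonzero on cohomology. As $X$ is pretilting, $s=t$. Thus $X$ lives in degrees $s-1$ and $s$, and $f$ is a nonzero endomorphism of $X$. Finally, $f^2=0$ because $x\beta_1\in X^sJ$.
\end{proof}

Let $G_{p,q}(\kk)$ be the quotient of $\GL(\bA)\times\GL(\bB)=\GL_p(\kk)\times\GL_q(\kk)$ by the subgroup of all pairs $(\lambda\Id,\lambda^{-1}\Id)$ with $0\neq\lambda\in\kk$. For $p=q$, let $\Phi$ be the involution of this group that swaps the two factors.

\begin{lemma}\label{out}
The action of $\GL(\bA)\times\GL(\bB)$ on $\Lambda$ induces an isomorphism $G_{p,q}(\kk)\cong\Out(\Lambda)$.
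\end{lemma}
\begin{proof}
Complete sets of primitive orthogonal idempotents are conjugate. So, modulo inner automorphisms, any automorphism permutes $e_1$ and $e_2$. It then fixes them, because $\dim e_1\Lambda e_1<\dim e_2\Lambda e_2$. The automorphisms fixing $e_1$ and $e_2$ form the group $\GL(\bA)\times\GL(\bB)$. The inner ones among them are the conjugations by units $\lambda_1e_1+\lambda_2e_2+z$ with $z\in\bA\otimes\bB$. Since $zJ=Jz=0$, such a conjugation multiplies $\bA$ by $\lambda_2/\lambda_1$ and $\bB$ by $\lambda_1/\lambda_2$.
\end{proof}

We can now prove the first main theorem of \cite{Vol}.

\begin{theorem}\label{main1}
For positive integers $p$ and $q$,
$$
\TrPic(\Lambda^{p,q})\cong\begin{cases}G_{p,q}(\kk)\times\ZZ\times\ZZ&\mbox{if $p\neq q$},\\ \big(G_{p,p}(\kk)\rtimes_\Phi\ZZ\big)\times\ZZ&\mbox{if $p=q$}.\end{cases}
$$
\end{theorem}
\begin{proof}
If $p\neq q$, put $\rho=\omega^2$. By Lemma \ref{ringel}, $\rho$ commutes with every $F_g$. If $p=q$, identify $\bA$ with $\bB$, and hence $\Gamma$ with $\Lambda$, and put $\rho=\omega$. The automorphism $g$ of $\Gamma$ then becomes the automorphism $\Phi(g)$ of $\Lambda$, so $\rho F_g\rho^{-1}\cong F_{\Phi(g)}$. In both cases
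$$
(g,n,j)\mapsto F_g\,\rho^n[j]
$$
is a homomorphism from the group in the statement to $\TrPic(\Lambda)$.

{\it Surjectivity.} Let $F\in\TrPic(\Lambda)$. The complex $F(P_1)$ is exceptional. By Lemma \ref{key}, there are $n$ and $j$ such that $F'=\omega^nF[j]$ sends $P_1$ to $P_1$. By Lemma \ref{summand}, the basic tilting complex $F'(\Lambda)$ is a projective module, so $F'(P_2)\cong P_2$. The space $\Hom(P_1,P_2)$ has dimension $p$ over $\Lambda$ and $q$ over $\Gamma$. Hence $n$ is even unless $p=q$, and $\omega^n$ is a power of $\rho$. By (F3) and Lemma \ref{out}, $F'\cong F_g$ for some $g\in G_{p,q}(\kk)$.

{\it Injectivity.} By (F3) and Lemma \ref{out}, it is enough to show that no $\omega^n\Lambda$ with $n>0$ is a shift of $P_1\oplus P_2$. For $n\ge0$ the complex $\omega^n\Lambda$ has no cohomology in positive degrees, so the modules $Y_n=\HH^0(\omega^n\Lambda)$ are obtained from $Y_0=\Lambda$ by repeated tensoring with $T$. If $Y_n$ maps onto $S_2$, then $Y_{n+1}$ maps onto $\HH^0(\omega S_2)=I_1$, which maps onto $S_2$. So all $Y_n$ are nonzero. For $n>0$ the module $Y_n$ is a quotient of a sum of copies of $T$, and $\Hom(T,S_1)=0$ because $\xi\in\Xi J$. Thus $Y_n$ is neither $0$ nor $P_1\oplus P_2$.
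\end{proof}

\section{Two-term silting complexes and the derived equivalence class}\label{2term}

Now let $p,q\ge0$, and let $K=\kk e_1\oplus\kk e_2\oplus\bA=\Lambda^{p,0}$ be the Kronecker algebra. A left $K$-module $M=(U,W)$ consists of the spaces $U=e_1M$ and $W=e_2M$ and of $p$ maps $\alpha_i:U\to W$. It is determined by either of the maps
$$
\pi_M:\bA\otimes U\to W,\ \ a\otimes x\mapsto ax,\qquad\quad \iota_M:U\to\bA\otimes W,\ \ x\mapsto\sum_i\alpha_i\otimes\alpha_ix.
$$
Transposing the maps $\alpha_i$ gives a left module $M^\top=(W^*,U^*)$ with $\iota_{M^\top}=\pi_M^*$. Here $\bA^*$ is identified with $\bA$ through the basis. We keep the symbol $M^*$ for the dual right module.

As for any quiver, $\Hom_K(M,M')$ and $\Ext^1_K(M,M')$ are the kernel and the cokernel of the map
\begin{equation}\label{std}
\Hom_\kk(U,U')\oplus\Hom_\kk(W,W')\to\Hom_\kk(U,\bA\otimes W')
\end{equation}
sending $(f,h)$ to $\iota_{M'}f-(\Id\otimes h)\iota_M$. The module $M$ is {\it rigid} if $\Ext_K^1(M,M)=0$. With $u=\dim U$ and $w=\dim W$, this means that
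\begin{equation}\label{euler}
\dim\End_K(M)=u^2+w^2-puw.
\end{equation}

We attach to $M$ the two-term $\Lambda$-complex
$$
C(M)=\Big(U\otimes P_1\xrightarrow{\ \sum_i\alpha_i\otimes\alpha_i\ }W\otimes P_2\Big).
$$
Every two-term complex $P_1^u\to P_2^w$ has this form, and $C$ takes short exact sequences to triangles. Below, $E\ltimes L$ is the trivial extension of an algebra $E$ by a bimodule $L$, that is, $E\oplus L$ with $L^2=0$.

\begin{lemma}\label{hom}
For $M=(U,W)$ and $X=C(M)$ we have
\begin{gather*}
\Hom(X,X[1])\cong\Ext^1_K(M,M),\qquad \Hom(X,X[-1])\cong\Ker\iota_M\otimes\bB\otimes W^*,\\
\End(X)\cong\End_K(M)\ltimes(\Coker\iota_M\otimes\bB\otimes W^*),
\end{gather*}
where $\End_K(M)$ acts on the left through $\Coker\iota_M$ and on the right through $W^*$. In particular, $X$ is basic if and only if $M$ is.
\end{lemma}
\begin{proof}
Grade $\Lambda$ by placing $K$ in degree $0$ and $\bB$ in degree $1$. This splits the complex $\Hom_\Lambda^\bullet(X,X)$ into two parts, compatibly with composition. The part of degree $0$ is the map \eqref{std} for $M'=M$, in cohomological degrees $0$ and $1$. Since $\bB\bA=0$, the part of degree $1$ is
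$$
U\otimes\bB\otimes W^*\xrightarrow{\ \iota_M\otimes\Id\ }(\bA\otimes W)\otimes\bB\otimes W^*,
$$
in cohomological degrees $-1$ and $0$. It is an ideal of square zero. Taking cohomology gives the three formulas. The last claim holds because $\End(X)$ and $\End_K(M)$ agree modulo their radicals.
\end{proof}

The {\it reflection} of $M$ is the module $\sigma M=(W,\Coker\iota_M)$ for which $\pi_{\sigma M}$ is the canonical projection. The functor $\sigma$ is an equivalence from the modules with injective $\iota$ to the modules with surjective $\pi$, since both amount to short exact sequences $0\to U\to\bA\otimes W\to Z\to0$. This equivalence and its inverse preserve rigidity, because the right side of \eqref{euler} is invariant under $(u,w)\mapsto(w,pw-u)$. Note that $\iota_M$ is injective exactly when $M$ has no summand $(\kk,0)$, and $\pi_M$ is surjective exactly when $M$ has no summand $(0,\kk)$.

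To write down the iterated reflections of $(0,\kk)$, consider the graded algebra
$$
R=\kk\langle\alpha_1,\dots,\alpha_p\rangle/(\alpha_1^2+\dots+\alpha_p^2)=\bigoplus_{m\ge0}\bA_m,\qquad\bA_{-1}=0.
$$
Reversal of words is an anti-automorphism of $R$, so it exchanges left and right multiplication by $\alpha_i$. For $m\ge0$, let $M_m=(\bA_{m-1},\bA_m)$, with $\alpha_i$ acting by left multiplication. Put $\iota_m=\iota_{M_m}$ and $\pi_m=\pi_{M_{m+1}}$. The presentation of $R$ says that
\begin{equation}\label{pres}
\bA_{m-1}\xrightarrow{\ \iota_m\ }\bA\otimes\bA_m\xrightarrow{\ \pi_m\ }\bA_{m+1}\to0
\end{equation}
is exact, that is, $\sigma M_m=M_{m+1}$.

For $m\ge1$ put $N_m=M_{m-1}\oplus M_m$, and call $m$ {\it admissible} if $\bA_{m-1}\neq0$. For $p\le1$ the admissible numbers are those with $m\le p+1$. For $p\ge2$ all $m\ge1$ are admissible, since \eqref{pres} shows by induction that $\dim\bA_m$ increases.

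\begin{lemma}\label{rigid}
{\rm(1)} Let $m$ be admissible. Then $\End_K(N_m)\cong K$, where $e_1$ and $e_2$ are the projections onto $M_{m-1}$ and $M_m$, and $\alpha_i:M_{m-1}\to M_m$ is right multiplication in $R$. The complexes $C(N_m)$ and $C(N_m^\top)$ are silting.

{\rm(2)} Every basic rigid module $M$ is a direct summand of $N_m$ or $N_m^\top$ for some admissible $m$. If $M_0$ is a summand of $M$, then $M$ is a summand of $N_1$.
\end{lemma}
\begin{proof}
(1) The module $N_1$ is the regular left module, so it is rigid and has the stated endomorphisms. The complexes
$$
C(N_1)=P_2\oplus(P_1\to P_2^p),\qquad C(N_1^\top)=P_1[1]\oplus(P_1^p\to P_2)
$$
generate $\Db_\Lambda$, so they are silting by Lemma \ref{hom}.

Suppose that the claim holds for $m$ and that $m+1$ is admissible. The modules $M_{m-1}$ and $M_m$ are indecomposable and differ from $(\kk,0)$, so $\iota_{m-1}$ and $\iota_m$ are injective. Hence $N_{m+1}=\sigma N_m$ is rigid, as is its transpose. It has the stated endomorphisms because $\sigma$ takes right multiplications to right multiplications. Reversing words in \eqref{pres} for $m-1$ and $m$, we get an exact sequence
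$$
0\to M_{m-1}\to M_m^p\to M_{m+1}\to0
$$
whose maps consist of right multiplications. This sequence and its transpose show that $C(N_{m+1})$ and $C(N_{m+1}^\top)$ generate $\Db_\Lambda$.

(2) Let $M=M_0\oplus M'$. As $M$ is basic, $\pi_{M'}$ is surjective. It is also injective, because $\Coker\pi_{M'}^*=\Ext^1_K(M',M_0)=0$ by \eqref{std}. So $M'$ is a sum of copies of $M_1$, and the basic module $M$ is a summand of $N_1$.

In general we may assume, after transposing, that $u\le w$. We show by induction on $u$ that $M$ is then a summand of some $N_m$ with $m$ admissible. We may suppose that $M\neq0$ has no summand $M_0$. Then $M\cong\sigma M'$ for a basic rigid module $M'$ with dimension vector $(pu-w,u)$. By \eqref{euler} we have $w(pu-w)<u^2\le wu$, so $pu-w<u$. By induction $M'$ is a summand of $N_m$ for an admissible $m$, and therefore $M$ is a summand of $N_{m+1}$. If $m+1$ is not admissible, then $N_{m+1}=M_m$ is itself a summand of $N_m$.
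\end{proof}

For $m\ge0$ define
$$
\Lambda^{p,q}_m=K\ltimes(M_{m+1}\otimes\bB\otimes M_m^*).
$$
In particular $\Lambda_0^{p,q}=\Lambda^{p,q}$. For $p\ge2$, the sequence \eqref{pres} is the recursion that defines $\bA_m$ in \cite{Vol}, and the complexes $C_m$ and $C_m^*$ of that paper are $C(M_m)$ and $C(M_m^\top)$. The space $\bA$ acts on $M_{m+1}$ by $\pi_m$ and on $M_m^*$ by $\iota_m^*$, so $\Lambda_m^{p,q}$ has the multiplication given in \cite{Vol}. (The radicals of $e_1\Lambda_m^{p,q}e_1$ and $e_2\Lambda_m^{p,q}e_2$ are interchanged in the display there.)

The quiver and relations of $\Lambda^{p,q}_m$ for $p\ge2$ can be read off from this definition. The space $M_m^*\otimes_KM_{m+1}$ is dual to $\Hom_K(M_{m+1},M_m)$, which is zero by Lemma \ref{rigid}. Hence $\Lambda_m^{p,q}$ is the tensor algebra over $K$ of the bimodule $M_{m+1}\otimes\bB\otimes M_m^*$. Since $\iota_m$ is injective, \eqref{pres} and its dual are presentations of $M_{m+1}$ and $M_m^*$. So the arrows of $\Lambda^{p,q}_m$ are given by bases of $\bA$ and $\bA_m\otimes\bB\otimes\bA_m^*$, and the relations are $\Im\iota_m\otimes\bB\otimes\bA_m^*$ and $\bA_m\otimes\bB\otimes\Im\pi_m^*$.

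\begin{lemma}\label{end}
Let $m$ be admissible. Then $\End C(N_m)\cong\Lambda_m^{p,q}$. If $m\ge2$, then also $\End C(N_m^\top)\cong(\Lambda^{p,q}_{m-2})^\op$.
\end{lemma}
\begin{proof}
Write $N_m=(U,W)$. The algebra $\End_K(N_m)=K$ acts on $W=\bA_{m-1}\oplus\bA_m$ and on $\Coker\iota_{N_m}=\bA_m\oplus\bA_{m+1}$ through right multiplication in $R$. Reversal of words identifies these left $K$-modules with $M_m$ and $M_{m+1}$. Lemma \ref{hom} gives the first formula.

For $m\ge2$ we have $N_m=\sigma N_{m-1}$ with $\iota_{N_{m-1}}$ injective, and reversal likewise gives $U\cong M_{m-1}$ and $\Ker\pi_{N_m}\cong M_{m-2}$. Since $\Coker\iota_{N_m^\top}=(\Ker\pi_{N_m})^*$, Lemma \ref{hom} yields
\[
\End C(N_m^\top)\cong K^\op\ltimes(M_{m-2}^*\otimes\bB\otimes M_{m-1})\cong(\Lambda_{m-2}^{p,q})^\op.\qedhere
\]
\end{proof}

The two sets of $\Lambda^{p,q}$-complexes listed in \cite{Vol} can now be written, up to isomorphism and without separating cases, as
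\begin{align*}
\stilt_{p,q}&=\{\Lambda^{p,q}\}\cup\{C(N_m),\,C(N_m^\top)\mid m\mbox{ admissible}\},\\
\overline{\stilt}_{q,p}&=\{X^\vee[1]\mid X\in\stilt_{q,p}\}.
\end{align*}
For $p\le1$ the first list has repetitions: $N_1\cong N_1^\top$ if $p=0$, while $N_1\cong N_2^\top$ and $N_2\cong N_1^\top$ if $p=1$. Here is the second main theorem of \cite{Vol}. We make explicit that one of the two exceptions occurs only for $q>0$.

\begin{theorem}\label{main2}
Let $p>0$ and $q\ge0$. Up to isomorphism, the basic two-term silting complexes over $\Lambda^{p,q}$ are the elements of $\stilt_{p,q}\cup\,\overline{\stilt}_{q,p}$. Those that are not tilting are $P_1\oplus\omega^{-1}(P_1[1])$ and, if $q>0$, $P_1[1]\oplus\omega(P_1)$. Up to isomorphism, the basic algebras derived equivalent to $\Lambda^{p,q}$ form the set
$$
\begin{cases}
\{\Lambda^{p,q}\}&\mbox{if $q=0$ or $p=q=1$},\\
\{\Lambda^{p,q}\}\cup\{\Lambda^{q,p}_m,(\Lambda^{q,p}_m)^\op\}_{m\ge0}&\mbox{if $q>p=1$},\\
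\{\Lambda^{q,p}\}\cup\{\Lambda^{p,q}_m,(\Lambda^{p,q}_m)^\op\}_{m\ge0}&\mbox{if $p>q=1$},\\
\{\Lambda^{p,q}\}\cup\{\Lambda^{p,q}_m,(\Lambda^{p,q}_m)^\op\}_{m\ge1}&\mbox{if $p=q\ge2$},\\
\{\Lambda^{p,q}_m,(\Lambda^{p,q}_m)^\op,\Lambda^{q,p}_m,(\Lambda^{q,p}_m)^\op\}_{m\ge0}&\mbox{if $p,q\ge2$ and $p\neq q$}.
\end{cases}
$$
\end{theorem}
\begin{proof}
{\it Silting complexes.} The listed complexes are basic and silting by Lemmas \ref{hom} and \ref{rigid}. Conversely, let $X\not\cong\Lambda,\Lambda[1]$ be a basic two-term silting complex. By Lemma \ref{ends}, either $X$ or $X^\vee[1]$ has the form $C(M)$. The module $M$ is basic and rigid by Lemma \ref{hom}, and has two indecomposable summands by (F4). By Lemma \ref{rigid}, it is some $N_m$ or $N_m^\top$.

{\it Tilting complexes.} By Lemma \ref{hom}, a basic silting complex $C(M)$ fails to be tilting exactly when $q>0$ and $\iota_M$ is not injective. The second condition says that $M_0$ is a summand of $M^\top$. By Lemma \ref{rigid} it means that $M\cong N_1^\top$, and then $C(M)\cong P_1[1]\oplus S_2=P_1[1]\oplus\omega(P_1)$.

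The same argument over $\Gamma$ shows that the only member of $\overline{\stilt}_{q,p}$ that is not tilting is $P_1\oplus(P_2\to\bB^*\otimes P_1)$, where the differential has components $\beta_1,\dots,\beta_q$. The functor $\omega$ takes the second summand to the $\Gamma$-complex $\Xi\to\bB^*\otimes S_2$, which is isomorphic to $P_1[1]$ by \eqref{xi}.

{\it The derived equivalence class for $q>0$.} Let $\mathcal E_{p,q}$ be the set of endomorphism algebras of the tilting complexes in $\stilt_{p,q}$. By Lemma \ref{end},
$$
\mathcal E_{1,q}=\{\Lambda^{1,q},\Lambda^{q,1}\},\qquad\mathcal E_{p,q}=\{\Lambda_m^{p,q},(\Lambda_m^{p,q})^\op\}_{m\ge0}\quad(p\ge2).
$$
These sets are closed under taking opposite algebras, so the dual complexes $X^\vee[1]$ contribute nothing new. By Lemma \ref{key}, a power of $\omega$ and a shift take any tilting complex to a two-term tilting complex over $\Lambda^{p,q}$ or $\Lambda^{q,p}$. These two algebras are derived equivalent, so by (F1) the class is $\mathcal E_{p,q}\cup\mathcal E_{q,p}$. This is the set in the statement.

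{\it The derived equivalence class for $q=0$.} Now all nonzero radical maps between indecomposable projectives go from $P_1$ to $P_2$. So every complex is a sum of shifts of complexes $C(M)$. By Lemmas \ref{hom} and \ref{rigid}, both indecomposable summands $X_1,X_2$ of a basic tilting complex have endomorphism algebra $\kk$. Put $a=\dim\Hom(X_1,X_2)$ and $b=\dim\Hom(X_2,X_1)$. In the bases $X_1,X_2$ and $P_1,P_2$ of the Grothendieck group, the Euler form has the matrices
$$
\begin{pmatrix}1&a\\b&1\end{pmatrix}\quad\mbox{and}\quad\begin{pmatrix}1&p\\0&1\end{pmatrix}.
$$
The determinants of the form and of its antisymmetrization do not depend on the basis. Hence $ab=0$ and $(a-b)^2=p^2$, so $\End(X_1\oplus X_2)\cong\Lambda^{p,0}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIR} T. Adachi, O. Iyama, I. Reiten, {\it $\tau$-tilting theory}, Compos. Math. 150 (2014), 415--452.

\bibitem{AI} T. Aihara, O. Iyama, {\it Silting mutation in triangulated categories}, J. London Math. Soc. 85 (2012), 633--668.

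\bibitem{BGP} I. N. Bernstein, I. M. Gelfand, V. A. Ponomarev, {\it Coxeter functors and Gabriel's theorem}, Russian Math. Surveys 28 (1973), no. 2, 17--32.

\bibitem{DIJ} L. Demonet, O. Iyama, G. Jasso, {\it $\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. (2019), 852--892.

\bibitem{Dub} D. Dubnov, {\it On derived categories of modules over 2-vertex basic algebras}, Comm. Algebra 28 (2000).

\bibitem{Hap} D. Happel, {\it Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem{IU} A. Ishii, H. Uehara, {\it Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, arXiv:math/0409151.

\bibitem{LY} Q. Liu, D. Yang, {\it Stratifications of algebras with two simple modules}, arXiv:1310.3480.

\bibitem{MH} F. H. Membrillo-Hern\'andez, {\it Quasi-hereditary algebras with two simple modules and Fibonacci numbers}, Comm. Algebra 22 (1994).

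\bibitem{Min} H. Minamoto, {\it A noncommutative version of Beilinson's theorem}, J. Algebra 320 (2008), 238--252.

\bibitem{MY} J. Miyachi, A. Yekutieli, {\it Derived Picard groups of finite-dimensional hereditary algebras}, Compos. Math. 129 (2001), 341--368.

\bibitem{Pio} D. Piontkovski, {\it Coherent algebras and noncommutative projective lines}, arXiv:math/0606279.

\bibitem{Ric} J. Rickard, {\it Morita theory for derived categories}, J. London Math. Soc. 39 (1989), 436--456.

\bibitem{Ric2} J. Rickard, {\it Derived equivalences as derived functors}, J. London Math. Soc. 43 (1991), 37--48.

\bibitem{Rin} C. M. Ringel, {\it Representations of $K$-species and bimodules}, J. Algebra 41 (1976), 269--302.

\bibitem{RZ} R. Rouquier, A. Zimmermann, {\it Picard groups for derived module categories}, Proc. London Math. Soc. 87 (2003), 197--225.

\bibitem{Vol} Y. Volkov, {\it On the derived category of quasi-hereditary algebras with two simple modules}, arXiv:1812.00351.

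\bibitem{Ye} A. Yekutieli, {\it Dualizing complexes, Morita equivalence and the derived Picard group of a ring}, J. London Math. Soc. 60 (1999), 723--746.

\end{thebibliography}

\end{document}
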